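\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{Best and worst placements of marked locations for quantum walks on two-dimensional grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\textbf{Abstract}.

How quickly a quantum walk finds a marked location depends on where the marked locations are. For the algorithm of Ambainis, Kempe and Rivosh on a $\sqrt N\times\sqrt N$ grid, Nahimovs and Rivosh gave two placements of $k$ marked locations whose numbers of steps differ by a factor $\Omega(\sqrt k)$. They conjectured that no larger gap exists.

We optimise over all placements. First, we prove the conjecture and show that for $k=o(N)$ the largest gap is $(1+o(1))\sqrt k$. Second, we show that the probability to find a marked location never exceeds $(1+o(1))\pi/(2\ln(N/k))$. Almost all placements achieve both this probability and the smallest number of steps. Third, we show that the gap in the total running time is of order $k$ rather than $\sqrt k$. For $k\le N^{1/2-\varepsilon}$ the running time ranges from $\Theta(\sqrt{N/k}\log N)$ to $\Theta(\sqrt{kN}\log N)$, and the perimeter of a square is a worst placement.


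\section{Introduction}

Search is one of the main algorithmic uses of quantum walks \cite{SKW03,Sze04,Por13}. The walk follows a special rule at the marked locations, and this drives it away from its initial state. Two quantities determine the cost: the number of steps this takes, and the probability that a measurement then returns a marked location. The algorithm of Ambainis, Kempe and Rivosh (AKR) \cite{AKR05} searches a two-dimensional grid of $N$ locations. With one marked location it makes $\Theta(\sqrt{N\log N})$ steps and succeeds with probability $\Theta(1/\log N)$.

With $k$ marked locations both quantities depend on the placement. Ambainis and Rivosh \cite{AR08} observed that the probability does not grow at all if a full diagonal is marked. Nahimovs and Rivosh \cite{NR15a} compared a $\sqrt k\times\sqrt k$ block (the grouped placement) with a square sublattice (the distributed placement). They obtained a gap of $\Omega(\sqrt k)$ in the number of steps, up to logarithms. They conjectured that the gap is $O(\sqrt k)$ for any two placements and asked about higher dimensions.

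Later work went in several directions. Bezerra, Lug\~ao and Portugal \cite{BLP21} computed asymptotics for two marked locations, and Roget, Kadri and Di Molfetta \cite{RKD23} did so for a different walk. Abhijith and Patel \cite{AP18} bounded the cost of a controlled walk in terms of $k$ and the spectral gap. With a different coin at the marked locations, there are exceptional configurations caused by stationary states \cite{NR15b,GNBK21}. Other algorithms find a marked location in the square root of the classical hitting time, up to logarithms \cite{HK17,AGJK20}.

The closest recent result is due to Li \cite{Li26}. For $k=o(N)$, the best local algorithm needs $\Theta(\sqrt{(N/k)\log(N/k)})$ steps to find a hidden translate of the distributed placement, and $\Theta(\sqrt{N\log(N/k)})$ steps for the grouped placement. Thus a gap of order $\sqrt k$ belongs to the search problem itself. This does not bound the gap for the AKR algorithm from above, nor does it give the success probability of that algorithm.

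We analyse the AKR algorithm for all placements. Write $\ell=\ln(N/k)$.

First, we show that for $k=o(N)$ the smallest and the largest number of steps are
$$
(1+o(1))\sqrt{\frac{\pi N\ell}{8k}}\qquad\text{and}\qquad(1+o(1))\sqrt{\frac{\pi N\ell}{8}},
$$
and we prove the conjecture of \cite{NR15a} for all $k$ (Theorem~\ref{thm:steps}). In dimension $d\ge3$ the largest gap is $\Theta(k^{1/d})$ (Theorem~\ref{thm:dim}).

Second, we show that no placement has success probability above $(1+o(1))\pi/(2\ell)$, however long the walk runs. A uniformly random placement attains this value, in the smallest number of steps, with probability $1-o(1)$ (Theorem~\ref{thm:best}).

Third, we show that the placement can lower the probability by a factor $\Theta(k)$ (Theorem~\ref{thm:worst}). The total running time, which includes amplitude amplification, can then change by a factor $\Theta(k)$ and by no more (Theorem~\ref{thm:time}). This is the square of the gap in \cite{NR15a,Li26}.

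The proofs start from Szegedy's spectral decomposition \cite{Sze04}. The number of steps is governed by a resistance which, at parameter zero, is the self-potential of \cite{Li26}. The main new ingredients are two bounds on how much of a low-frequency state can sit on the marked locations (Lemmas~\ref{lem:trace} and~\ref{lem:square}). They hold at all times and do not assume that one pair of eigenvectors dominates the evolution.


\section{Quantum walks in two dimensions}

The grid has $N=n^2$ locations, $n\ge3$, and periodic boundary conditions. We write $u\sim v$ for neighbours. A \emph{placement} is a set $M$ of $k\ge1$ marked locations, and $U$ is its complement.

The basis state $\ket{u,v}$ describes a walker at $u$ pointing to the neighbour $v$. The coin $C$ acts on the four states at a location as Grover's diffusion if the location is unmarked, and as $-I$ if it is marked. The shift is $S\ket{u,v}=\ket{v,u}$. The walk starts in the uniform superposition $\ket{\psi_0}$ of all $4N$ basis states, and $\ket{\psi_t}=(SC)^t\ket{\psi_0}$. All amplitudes are real. Let $\Pi$ project onto the states at marked locations, and put
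$$
o_t=\braket{\psi_0}{\psi_t},\qquad p_t=\|\Pi\psi_t\|^2 .
$$
Since $S\psi_0=\psi_0$ and $C\psi_0=\psi_0-2\Pi\psi_0$, every state $\phi$ satisfies
\begin{equation}\label{eq:hybrid}
\braket{\psi_0}{\phi}-\bra{\psi_0}SC\ket{\phi}=2\bra{\psi_0}\Pi\ket{\phi}.
\end{equation}

Following \cite{AKR05,NR15a}, we count steps until the overlap vanishes. The \emph{number of steps} and the \emph{probability to find a marked location} are
$$
T=T(M)=\min\{t:o_t\le0\},\qquad P=P(M)=\sup_{t\ge0}p_t .
$$
By (\ref{eq:hybrid}), $|o_T|\le2\sqrt{k/N}$. As in \cite{NR15b}, the \emph{running time} is $T/\sqrt P$, the number of steps times the number of rounds of amplitude amplification. Our upper bounds on $P$ cover all times, while our lower bounds are reached at some $t\le T$.

We write $a\lesssim b$ for $a=O(b)$. Constants depend only on $\varepsilon$ and $d$, where these occur. The notation $o(1)$ refers to $N/k\to\infty$ and is uniform in the placement. The \emph{distributed placement} is the sublattice of spacing $\sqrt{N/k}$, defined when $\sqrt k$ is an integer dividing $n$. A \emph{grouped placement} is any placement inside a square of side $\lceil\sqrt k\rceil$.


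\section{Results}

\subsection{Overlap and probability in terms of the classical walk.}

In this subsection we express $o_t$ and $p_t$ through the random walk that is absorbed on $M$.

For a real function $f$ on the grid, let $Kf(u)$ be its average over the neighbours of $u$. Put $\Delta=I-K$ and
$$
E(f)=\langle f,\Delta f\rangle=\frac14\sum_{\{u,v\}:\,u\sim v}(f(u)-f(v))^2 .
$$
Functions on $U$ are extended by zero to $M$. For such a function $w$, the part of $E(w)$ on the edges touching $M$ is
$$
B(w)=\frac14\sum_{v\in M}\sum_{u\sim v}w(u)^2 .
$$

Let $\Delta_U$ be the principal submatrix of $\Delta$ on $U$. Let $g_j$ be an orthonormal eigenbasis of $\Delta_U$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots<2$. We always relate $\lambda\in(0,2]$ and $\theta\in(0,\pi]$ by $\lambda=1-\cos\theta$. Put
$$
c_j=\langle g_j,\one\rangle/\sqrt N,\qquad b_j=c_j/\cos(\theta_j/2).
$$
We call $w$ \emph{$s$-limited} if it is a combination of those $g_j$ with $\lambda_j\le s$. In that case $\|\Delta_Uw\|^2\le sE(w)$.

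The first lemma is a form of Szegedy's decomposition \cite{Sze04}; see also \cite{AP18}.

\begin{Lemma}[Spectral decomposition]\label{lem:spec}
We have $\psi_t=\sum_j\psi_t^j+(-1)^t\varphi$, where the summands are orthogonal and $\|\psi^j_t\|=|b_j|$. Let $\mu$ be the probability measure with mass $b_j^2$ at $\lambda_j$ and mass $\|\varphi\|^2$ at $2$. Then
$$
o_t=\int\cos(t\theta)\,d\mu .
$$
For a set $J$ of indices put $\psi_t^J=\sum_{j\in J}\psi^j_t$. Then $\|\Pi\psi_t^J\|^2=B(w)$, where
$$
w=\sum_{j\in J}b_j\frac{\sin((t+\frac12)\theta_j)}{\sin\theta_j}\,g_j,\qquad
E(w)=\sum_{j\in J}b_j^2\,\frac{\sin^2((t+\frac12)\theta_j)}{2-\lambda_j}.
$$
\end{Lemma}

\noindent\textbf{Proof.}
For a function $g$ on $U$, let $Ag$ have amplitude $g(u)/2$ on $\ket{u,v}$. Then $A$ is an isometry, $C=2AA^\dagger-I$ and $A^\dagger SAg_j=\cos\theta_j\,g_j$. Hence the vectors
$$
\sigma_j=\frac{SAg_j+Ag_j}{2\cos(\theta_j/2)},\qquad
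\alpha_j=\frac{SAg_j-Ag_j}{2\sin(\theta_j/2)}
$$
are orthonormal. The step $SC$ maps $Ag_j$ to $SAg_j$, and $SAg_j$ to $2\cos\theta_j\,SAg_j-Ag_j$. So it rotates $\sigma_j$ towards $\alpha_j$ by the angle $\theta_j$. On the orthogonal complement of all these vectors, $SC=-S$.

From $S\psi_0=\psi_0$ and $\langle Ag_j,\psi_0\rangle=c_j$ we get $\psi_0=\sum_jb_j\sigma_j+\varphi$, with $\varphi$ in that complement and $S\varphi=\varphi$. This gives the decomposition, with
$$
\psi^j_t=b_j\bigl(\cos(t\theta_j)\,\sigma_j+\sin(t\theta_j)\,\alpha_j\bigr),
$$
and the formula for $o_t$. For $v\in M$, the amplitude of $\psi_t^j$ on $\ket{v,u}$ is $b_jg_j(u)\sin((t+\frac12)\theta_j)/(2\sin\theta_j)$. Thus $\psi_t^J$ has amplitude $w(u)/2$ there. The formula for $E(w)$ follows from $\sin^2\theta=\lambda(2-\lambda)$.
\qed

The next lemma is the hybrid argument of \cite{BBBV97}.

\begin{Lemma}\label{lem:hybrid}
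We have $\max_{t<T}p_t\ge N/(4kT^2)$. If $k\le N/4$ and $e(M)$ edges join $M$ to $U$, then also $\max_{t<T}p_t\ge N/(4e(M)T^2)$.
\end{Lemma}

\noindent\textbf{Proof.}
By (\ref{eq:hybrid}), $1\le o_0-o_T=2\sum_{t<T}\bra{\psi_0}\Pi\ket{\psi_t}$. Each inner product is at most $\sqrt{kp_t/N}$, which proves the first claim.

If $u$ and $v$ are both marked, the amplitude of $\ket{u,v}$ is $(-1)^t/\sqrt{4N}$ \cite[Theorem 1]{NR15a}. The contributions of these states alternate in sign, and add at most $2k/N\le1/2$ to the right-hand side. The other states at marked locations add at most $2\sum_{t<T}\sqrt{e(M)p_t/(4N)}$.
\qed


\subsection{Resistance of a placement.}

In this subsection we estimate the measure $\mu$ by Fourier analysis.

Let $\xi$ range over $\frac{2\pi}{n}\mathbb Z^2\cap(-\pi,\pi]^2$. The eigenvalues of $\Delta$ are $\lambda(\xi)=1-(\cos\xi_1+\cos\xi_2)/2$. They satisfy $\lambda(\xi)\ge|\xi|^2/\pi^2$ and $\lambda(\xi)=|\xi|^2/4+O(|\xi|^4)$. For $1/n\le a\le5$ and $0\le s\le a^2$ we have
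\begin{equation}\label{eq:fourier}
\frac1N\sum_{0<|\xi|\le a}\frac1{s+\lambda(\xi)}=\frac1\pi\ln\frac{a^2}{s+1/N}+O(1).
\end{equation}
Indeed, replacing $\lambda(\xi)$ by $|\xi|^2/4$ changes each summand by $O(1)$, and the resulting expression is within $O(1)$ of $\int_1^{an}2\pi r\,dr/(sN+\pi^2r^2)$. The value $a=5$ includes all $\xi\ne0$.

For a probability vector $m$ supported on $M$, put $\hat m(\xi)=\sum_xm(x)e^{i\xi\cdot x}$. For $s\ge0$ define the \emph{resistance}
$$
R_s=\min_m\ \frac1N\sum_{\xi\ne0}\frac{|\hat m(\xi)|^2}{s+\lambda(\xi)} .
$$
It is continuous and non-increasing in $s$. For $s>0$ we also use
$$
G_s=(s+\Delta)^{-1},\qquad y_s=s(s+\Delta_U)^{-1}\one_U .
$$
Both inverses have non-negative entries. The value $y_s(u)$ is the probability that a rate-one random walk from $u$ avoids $M$ during an exponential time of mean $1/s$. In particular, $0<y_s\le1$ on $U$.

\begin{Lemma}\label{lem:res}
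We have $NR_0=\sum_jc_j^2/\lambda_j$, and for $s>0$
\begin{equation}\label{eq:h}
h(s):=\int\frac{\lambda}{s+\lambda}\,d\mu=\frac1{(1+s/2)(1+sNR_s)} .
\end{equation}
If $N_s$ locations are within graph distance $s^{-1/2}$ of $M$, then $\mu(\lambda>s)\le4N_s/N$. In particular, $\mu(\lambda>s)\lesssim k/(sN)$ for $s\le1$.
\end{Lemma}

\noindent\textbf{Proof.}
Let $f=1-y_s$ and $q=(s+\Delta)f$. Then $f=1$ on $M$, while $q=0$ on $U$ and $q\ge0$ on $M$. Therefore $f$ minimises $\langle f,(s+\Delta)f\rangle$ among functions equal to $1$ on $M$, and the minimum is $\Gamma=\sum_vq(v)=\langle q,G_sq\rangle$.

For any probability vector $m$ on $M$, Cauchy--Schwarz gives $1=\langle m,G_sq\rangle^2\le\langle m,G_sm\rangle\,\Gamma$, with equality for $m=q/\Gamma$. Hence
$$
1/\Gamma=\min_m\langle m,G_sm\rangle=1/(sN)+R_s .
$$
On the other hand, $\Gamma=s\sum_xf(x)$ and $c_j^2=(1-\lambda_j/2)b_j^2$. So
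$$
\frac1{1+sNR_s}=\frac{\Gamma}{sN}=1-\sum_j\frac{s\,c_j^2}{s+\lambda_j}=(1+s/2)\,h(s).
$$
This is (\ref{eq:h}). Comparing the terms of order $s$ as $s\to0$ gives the formula for $R_0$.

Finally, the test function $\max\{0,1-\sqrt s\,\mathrm{dist}(x,M)\}$ shows that $\Gamma\le2sN_s$. Thus $\mu(\lambda>s)\le2h(s)\le4N_s/N$.
\qed

The values of $R_0$ for the grouped and distributed placements also appear in \cite{Li26}. We need bounds for all placements and for positive $s$.

\begin{Lemma}\label{lem:bounds}
\begin{enumerate}
\item[(a)] Every placement has $R_s\le\ell/\pi+O(1)$.
\item[(b)] Every placement has $kR_s\ge\ell/\pi-O(1)$ for $s\le k/N$.
\item[(c)] If $M$ lies in an $L\times L$ square, then $R_s\ge\frac2\pi\ln(n/L)-O(1)$ for $s\le1/N$.
\item[(d)] The distributed placement has $kR_s\le\ell/\pi+O(1)$. A uniformly random placement has $\Ex[kR_s]\le\frac1\pi\ln(1/s)+O(1)$ for $0<s\le1$.
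\end{enumerate}
\end{Lemma}

\noindent\textbf{Proof.}
(a) Take $m$ uniform on $M$ and $a=k^{-1/2}$. For $|\xi|\le a$ use $|\hat m|\le1$ and (\ref{eq:fourier}). By Parseval's identity, $\frac1N\sum_\xi|\hat m(\xi)|^2=1/k$. So the other frequencies contribute at most $\pi^2/(ka^2)=\pi^2$.

(b) By monotonicity we may take $s=k/N$. Since $G_s$ has non-negative entries and $\sum_vm(v)^2\ge1/k$, we have $\langle m,G_sm\rangle\ge G_s(v,v)/k$. So $kR_s\ge G_s(v,v)-1$. By (\ref{eq:fourier}), $G_s(v,v)\ge\ell/\pi-O(1)$.

(c) For every $m$,
$$
|\hat m(\xi)|^2=\sum_{x,x'}m(x)m(x')\cos(\xi\cdot(x-x'))\ge1-L^2|\xi|^2 .
$$
Keep only the $O(N/L^2)$ frequencies with $|\xi|\le1/L$, and apply (\ref{eq:fourier}). The terms $L^2|\xi|^2$ cost $O(1)$ in total.

(d) Take $m$ uniform on $M$. For the distributed placement, $|\hat m|$ is the indicator of the frequencies of a grid with $N/k$ locations, and we apply (\ref{eq:fourier}) to that grid. For a random placement and $\xi\ne0$, we have $\Ex|\hat m(\xi)|^2=\frac{N-k}{k(N-1)}\le\frac1k$, and we apply (\ref{eq:fourier}) with $a=5$.
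\qed


\subsection{Number of steps for an arbitrary placement.}

In this subsection we prove the conjecture of \cite{NR15a}. The first lemma turns estimates of the resistance into estimates of $T$.

\begin{Lemma}\label{lem:limit}
Consider a sequence of grids and placements, and numbers $\lambda_*\to0$. Put $\theta_*=\sqrt{2\lambda_*}$.
\begin{enumerate}
\item[(i)] If $\lambda_*NR_{z\lambda_*}\ge1-o(1)$ for every fixed $z>0$, then $T\ge(1-o(1))\pi/(2\theta_*)$.
\item[(ii)] If $\lambda_*NR_{z\lambda_*}\to1$ for $z=1,2$, then $\lambda/\lambda_*\to1$ in probability under $\mu$, and $T=(1+o(1))\pi/(2\theta_*)$.
\end{enumerate}
\end{Lemma}

\noindent\textbf{Proof.}
Regard $Y=\lambda/\lambda_*$ as a random variable under $\mu$. For bounded $Y$ we have $\theta/\theta_*=(1+o(1))\sqrt Y$.

(i) By (\ref{eq:h}), $\Ex[Y/(z+Y)]\le(1+o(1))/(1+z)$. So the laws of $Y$ are tight. Suppose that along a subsequence $T\theta_*\to\tau<\pi/2$. Passing to a further subsequence, $Y$ converges in law to some $Y_\infty$. Then $\Ex[zY_\infty/(z+Y_\infty)]\le1$ for all $z$, and hence $\Ex Y_\infty\le1$. The function $F(x)=\cos\sqrt{\min\{x,\pi^2\}}$ is convex, non-increasing and at most $\cos\sqrt x$. By Jensen's inequality,
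$$
\lim o_T=\Ex\cos(\tau\sqrt{Y_\infty})\ge F(\tau^2)=\cos\tau>0 .
$$
This contradicts $o_T\le0$.

(ii) By (\ref{eq:h}), $\Ex[1/(z+Y)]\to1/(z+1)$ for $z=1,2$. Therefore
$$
\Ex\frac{(Y-1)^2}{(Y+1)(Y+2)}=1+\Ex\frac4{Y+1}-\Ex\frac9{Y+2}\to0 .
$$
So $Y\to1$ in probability. It follows that $o_t=\cos(t\theta_*)+o(1)$ uniformly for $t=O(1/\theta_*)$, which gives $T$.
\qed

For the upper bound we need the overlap to change sign. We use a discrete form of a classical argument about functions with a spectral gap; compare \cite{Log83}.

\begin{Lemma}\label{lem:sign}
If $U\ne\emptyset$, then $T<\pi/\theta_1\le\pi/\sqrt{2\lambda_1}$.
\end{Lemma}

\noindent\textbf{Proof.}
Let $\nu=\lceil\pi/\theta_1\rceil\ge2$. Expanding the product, the sum telescopes:
$$
2\Bigl(\cos\theta-\cos\frac\pi\nu\Bigr)\sum_{t=1}^{\nu-1}\sin\frac{\pi t}\nu\cos(t\theta)=\sin\frac\pi\nu\,(1+\cos\nu\theta).
$$
So the sum is non-positive on $[\pi/\nu,\pi]$, which contains every angle charged by $\mu$. Integrating gives $\sum_{t=1}^{\nu-1}\sin(\pi t/\nu)\,o_t\le0$. Hence $o_t\le0$ for some $t\le\nu-1$.
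\qed

\begin{Theorem}[Number of steps]\label{thm:steps}
For $k=o(N)$ every placement satisfies
$$
(1-o(1))\sqrt{\frac{\pi N\ell}{8k}}\ \le\ T(M)\ \le\ (1+o(1))\sqrt{\frac{\pi N\ell}{8}} .
$$
The upper bound is attained by every grouped placement. The lower bound is attained by the distributed placement and by a $1-o(1)$ fraction of all placements.

For all $k$ and $N$ we have $T(M)\lesssim\sqrt{N(\ell+1)}$, and the numbers of steps for two placements of $k$ marked locations differ by a factor $O(\sqrt k)$.
\end{Theorem}

\noindent\textbf{Proof.}
The lower bound follows from Lemmas~\ref{lem:bounds}(b) and~\ref{lem:limit}(i) with $\lambda_*=\pi k/(N\ell)$. The distributed placement satisfies the hypothesis of Lemma~\ref{lem:limit}(ii), by Lemma~\ref{lem:bounds}(b,d).

For a random placement and $s\in\{\lambda_*,2\lambda_*\}$, the variable $kR_s-\ell/\pi$ is bounded below by a constant and has expectation $O(\ln\ell)$. Call a placement \emph{typical} if this variable is at most $\sqrt\ell$ for both values of $s$. By Markov's inequality, a $1-o(1)$ fraction of placements is typical. Lemma~\ref{lem:limit}(ii) applies to them.

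A grouped placement has $R_s=\ell/\pi+O(1)$ for $s\le1/N$, by Lemma~\ref{lem:bounds}(a,c). So Lemma~\ref{lem:limit}(ii) applies with $\lambda_*=\pi/(N\ell)$.

Now take any placement. If $U=\emptyset$, then $T=1$. Otherwise, the non-zero eigenvalues of $\Delta$ are at least $4/N$, so $\lambda_1=E(g_1)\ge4(1-c_1^2)/N$. With Lemmas~\ref{lem:res} and~\ref{lem:bounds}(a) this gives
\begin{equation}\label{eq:ground}
c_1^2\ge1-\frac{N\lambda_1}4,\qquad \lambda_1\ge\frac{c_1^2}{NR_0}\ge\frac{c_1^2}{N(\ell/\pi+O(1))}.
\end{equation}
Considering $N\lambda_1\ge1$ and $N\lambda_1<1$ separately, we get $\lambda_1\gtrsim1/(N(\ell+1))$. Lemma~\ref{lem:sign} then gives $T\lesssim\sqrt{N(\ell+1)}$.

For the sharp constant, suppose first that $N\lambda_1\ge\ell^{-1/2}$. Then Lemma~\ref{lem:sign} gives $T\lesssim\sqrt N\ell^{1/4}=o(\sqrt{N\ell})$. Otherwise, (\ref{eq:ground}) shows that $\mu$ has mass $1-o(1)$ at $\lambda_1$, and that $\lambda_1\ge(1-o(1))\pi/(N\ell)$. Then $o_t=\cos(t\theta_1)+o(1)$, and $T=(1+o(1))\pi/(2\theta_1)$ satisfies the stated bound.

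Finally, if $N/k$ exceeds a suitable constant, the two bounds differ by a factor of at most $2\sqrt k$. If it does not, then $1\le T\lesssim\sqrt N\lesssim\sqrt k$.
\qed

Thus the largest gap for $k=o(N)$ is $(1+o(1))\sqrt k$. This does not depend on the threshold $0$ in the definition of $T$. For a fixed threshold $\gamma\in[0,1)$ the same proof applies, with $\arccos\gamma$ in place of the angle $\pi/2$.


\subsection{The largest probability to find a marked location.}

In this subsection we show that no placement avoids the logarithmic loss in probability. The reason is that a slowly varying state can put only a small part of its weight on $M$. That part is bounded by the probability of escaping from $M$.

\begin{Lemma}\label{lem:trace}
Let $w$ be $s'$-limited and supported on a union $\Omega$ of connected components of $U$. Let $s>0$, and suppose that $y_s(u)\le\beta$ for all $u\in\Omega$ adjacent to $M$. Then
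$$
B(w)\le\beta\bigl(1+\sqrt{s'/s}\bigr)^2E(w).
$$
\end{Lemma}

\noindent\textbf{Proof.}
Write $G=(s+\Delta_U)^{-1}$ and $y=y_s$. Let $\kappa(u)$ be the fraction of the neighbours of $u\in U$ that are marked. Then $B(F)=\sum_u\kappa(u)F(u)^2$. Also $(s+\Delta_U)\one_U=s+\kappa$, so $G\kappa=1-y$.

Let $F$ be supported on $\Omega$. Then so is $GF$. The rows of $sG$ are non-negative and sum to $y$, so $(sGF)^2\le y\cdot sG(F^2)$ pointwise. By the symmetry of $G$,
\begin{equation}\label{eq:schur}
B(sGF)\le\beta\,\langle\kappa,sG(F^2)\rangle=\beta s\,\langle1-y,F^2\rangle .
\end{equation}
Taking $F=\Delta_Uw/s$ gives $B(G\Delta_Uw)\le\beta\|\Delta_Uw\|^2/s\le\beta(s'/s)E(w)$.

For $F=w$ we use the ground-state form of Hardy's inequality (see \cite{KPP18}). Sum the inequality
$$
2w(u)w(v)\le w(u)^2y(v)/y(u)+w(v)^2y(u)/y(v)
$$
over the edges inside $U$. Since $\Delta_Uy=s(1-y)$ and $y\le1$, this gives
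$$
E(w)\ge\sum_{u\in U}w(u)^2\,\frac{\Delta_Uy(u)}{y(u)}\ge s\,\langle1-y,w^2\rangle .
$$
So (\ref{eq:schur}) yields $B(sGw)\le\beta E(w)$. The lemma follows, because $w=sGw+G\Delta_Uw$ and $\sqrt B$ is a seminorm.
\qed

\begin{Theorem}[Best probability]\label{thm:best}
For $k=o(N)$ every placement satisfies
$$
P(M)\le(1+o(1))\frac{\pi}{2\ell}.
$$
Let $\theta_*=\sqrt{2\pi k/(N\ell)}$. For the distributed placement and for all typical placements, uniformly in $t=O(1/\theta_*)$,
$$
p_t=\frac\pi{2\ell}\bigl(\sin^2(t\theta_*)+o(1)\bigr).
$$
In particular, these placements have $p_T=(1+o(1))\pi/(2\ell)$.
\end{Theorem}

\noindent\textbf{Proof.}
Put $s'=\ell^2k/N$ and $s=\ell^3k/N$. Both tend to zero.

Let $u\in U$ be adjacent to $v\in M$. Avoiding $M$ implies avoiding $v$, so $y_s(u)\le1-G_s(u,v)/G_s(v,v)$. The four neighbours of $v$ are equivalent under rotation, so the equation for $G_s$ at $v$ reads $(1+s)G_s(v,v)-G_s(u,v)=1$. With (\ref{eq:fourier}) we obtain
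$$
y_s(u)\le1/G_s(v,v)\le(1+o(1))\pi/\ell .
$$
By Lemmas~\ref{lem:spec} and~\ref{lem:trace}, every set $J$ of indices with $\lambda_j\le s'$ satisfies
\begin{equation}\label{eq:low}
\|\Pi\psi^J_t\|^2\le(1+o(1))\frac\pi{2\ell}\sum_{j\in J}b_j^2\sin^2((t+\tfrac12)\theta_j).
\end{equation}
By Lemma~\ref{lem:res}, the part of $\psi_t$ with $\lambda>s'$, including $\varphi$, has norm $O(1/\ell)=o(\ell^{-1/2})$. The triangle inequality gives the first claim.

For the distributed and typical placements, $\mu$ concentrates at $\lambda_*=\theta_*^2/2$ by the proof of Theorem~\ref{thm:steps}. Choose $\delta\to0$ so that $J=\{j:|\lambda_j/\lambda_*-1|\le\delta\}$ has mass $1-o(1)$. Applying (\ref{eq:low}) to the other indices with $\lambda_j\le s'$ gives $\|\Pi\psi_t-\Pi\psi_t^J\|=o(\ell^{-1/2})$. Applying it to $J$ gives the upper bound on $p_t$. For the lower bound, (\ref{eq:hybrid}) gives
\begin{align*}
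\sqrt{k/N}\,\|\Pi\psi_t^J\|&\ge|\bra{\psi_0}\Pi\ket{\psi^J_t}|
=\Bigl|\sum_{j\in J}b_j^2\sin((t+\tfrac12)\theta_j)\sin\frac{\theta_j}2\Bigr|\\
&=\frac{\theta_*}2\bigl(|\sin(t\theta_*)|+o(1)\bigr),
\end{align*}
and $(N/k)\theta_*^2/4=\pi/(2\ell)$.
\qed

So almost all placements are asymptotically optimal for the number of steps and for the probability at once.


\subsection{Block, perimeter and stripe placements.}

In this subsection we find the smallest probability. We consider three families of placements, each with a length $L$.

\begin{itemize}
\item The \emph{block} is a fully marked $L\times L$ square $Q$, with $2\le L\le n/4+1$.
\item The \emph{perimeter} is defined for $12\le k<n$, with $L=\lfloor k/4\rfloor+1$. It consists of the $4(L-1)$ boundary locations of an $L\times L$ square $Q$, together with at most three inner locations adjacent to them.
\item The \emph{stripe} is defined for $k\ge n$, with $L=n$. It consists of $\lfloor k/n\rfloor$ consecutive rows and part of the next row.
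\end{itemize}
The first two are essentially the configurations of \cite{NR15a}. In all cases $k\le L^2$. Put $\Lambda=1+\ln(n/L)$.

Escaping from a corner of $Q$ is easier than escaping from a side, so Lemma~\ref{lem:trace} is not sharp outside $Q$. There we use a lattice version of Rellich's identity \cite{Rel40} with a logarithmic cut-off. Discrete multipliers of this kind are known in control theory \cite{IZ99}.

\begin{Lemma}\label{lem:square}
Let $M$ be a block or a perimeter. Let $w$ be $s$-limited, zero on $Q$ and invariant under the symmetries of $Q$. Then
$$
B(w)\lesssim(1/L+\sqrt s)\,E(w).
$$
If $s\le1/(nL)$, then $B(w)\lesssim E(w)/(L\Lambda)$.
\end{Lemma}

\noindent\textbf{Proof.}
Since $B(w)\le E(w)$, we may assume $n\ge8$. Write $E=E(w)$. Put the origin at the centre of $Q$, so that $Q=\{|x|_\infty\le r\}$ with $r=(L-1)/2\le n/8$. Take $\rho\in[2r,n/4]$ and put $\eta=1/\ln(\rho/r)$. Define
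$$
\chi(x)=\begin{cases}1,&|x|_\infty\le r,\\ \eta\ln(\rho/|x|_\infty),&r\le|x|_\infty\le\rho,\\ 0,&|x|_\infty\ge\rho,\end{cases}
\qquad X(x)=\chi(x)\,x .
$$
With unit vectors $e_1,e_2$, write
\begin{align*}
\nabla_if(x)&=f(x+e_i)-f(x),\\
D_if(x)&=\nabla_if(x)+\nabla_if(x-e_i),\\
\partial_i^2f(x)&=\nabla_if(x)-\nabla_if(x-e_i).
\end{align*}
We have $|\nabla_i\chi(x)|\lesssim\eta/(1+|x|_\infty)$, and therefore
$$
\nabla_iX_j=\delta_{ij}\chi+O(\eta),\qquad |X|\lesssim\rho\eta .
$$
We estimate in two ways the sum
$$
I=\sum_x(X_1D_1w+X_2D_2w)(\partial_1^2w+\partial_2^2w).
$$

First, we sum by parts. Since $D_jw\,\partial_j^2w=(\nabla_jw(x))^2-(\nabla_jw(x-e_j))^2$,
$$
\sum_xX_jD_jw\,\partial_j^2w=-\sum_x\nabla_jX_j\,(\nabla_jw)^2=-\sum_x\chi\,(\nabla_jw)^2+O(\eta E).
$$
For $i\ne j$ put $g=\nabla_iw$. Then
\begin{align*}
\sum_xX_jD_jw\,\partial_i^2w&=-\sum_xX_j\,(D_jg)\,g-\sum_x\nabla_iX_j(x)\,D_jw(x+e_i)\,g(x)\\
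&=\sum_x\nabla_jX_j(x)\,g(x)\,g(x+e_j)+O(\eta E)\\
&\le\sum_x\chi\,(\nabla_iw)^2+O(\eta E).
\end{align*}
The last line uses $\chi\ge0$, the inequality $2g(x)g(x+e_j)\le g(x)^2+g(x+e_j)^2$, and $|\nabla_j\chi|\lesssim\eta$. When we add the four terms, the main parts cancel. So $I\le O(\eta E)$.

Second, we split $I$ by location. The inner locations of $Q$ contribute nothing. A boundary location $v$ of $Q$ contributes $r\bigl(\sum_{u\sim v}w(u)\bigr)^2$. A corner has two neighbours outside $Q$, and $w$ is equal on them by symmetry. Any other boundary location has one such neighbour. Hence $Q$ contributes at least $4rB(w)$. Outside $Q$ we have $\partial_1^2w+\partial_2^2w=-4\Delta_Uw$. By Cauchy--Schwarz, the contribution of this region is $O(\rho\eta\sqrt E\,\|\Delta_Uw\|)=O(\rho\eta\sqrt s\,E)$.

Comparing the two estimates, we get
$$
B(w)\lesssim\frac{\eta\,(1+\rho\sqrt s)}{r}\,E .
$$
The choice $\rho=2r$ gives the first claim. For the second take $\rho=\sqrt{nr/2}$, so that $\rho\sqrt s\le1$ and $\eta\lesssim1/\Lambda$.
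\qed

\begin{Lemma}\label{lem:alltimes}
For the block, the perimeter and the stripe, and for all $t\ge0$,
$$
p_t\lesssim\frac1{L\Lambda}\min\Bigl\{1,\frac{(t+n)^2}{N\Lambda}\Bigr\}+\frac kN+\frac{L\log^2N}{N}.
$$
\end{Lemma}

\noindent\textbf{Proof.}
Put $s_0=1/(nL)$. Let $J$ index all eigenvalues in some subinterval of $(0,s]$, and let $w$ be as in Lemma~\ref{lem:spec}. We first show that
\begin{equation}\label{eq:band}
B(w)\lesssim(1/L+\sqrt s)E(w),\qquad\text{and}\qquad B(w)\lesssim\frac{E(w)}{L\Lambda}\ \text{ if }s=s_0 .
\end{equation}
Here $w$ is a function of the matrix $\Delta_U$ applied to $\one_U$. So its restriction to a union of components of $U$ is again $s$-limited, and its restriction to the outside of $Q$ has the symmetries of $Q$. Both $B$ and $E$ are additive over components. Lemma~\ref{lem:square} covers the outside of $Q$.

There remain the inside of the perimeter and the complement of the stripe. In these regions, every $u$ adjacent to $M$ is within distance $2$ of a fully marked side of $Q$ or a fully marked row. Let $z(x)$ be the coordinate perpendicular to that side or row, equal to $0$ on it and increasing towards $u$. For a row, cut the grid along it, so that $0\le z\le n$.

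Define $\alpha>0$ by $\cosh\alpha=1+2s$, so $\alpha\le2\sqrt s$. The function $1-e^{-\alpha z}$ is non-negative, and it solves the same equation $(s+\Delta)y=s$ as $y_s$ does in the region. By the maximum principle, $y_s(u)\le1-e^{-2\alpha}\le4\sqrt s$. Lemma~\ref{lem:trace} with $s'=s$ bounds $B$ by $16\sqrt s\,E$ in these regions. Since $\sqrt{s_0}\lesssim1/(L\Lambda)$, this proves (\ref{eq:band}).

Now split the spectrum into the interval $(0,s_0]$, the intervals $(s,2s]$ with $s=2^is_0\le1/2$, and the rest. The rest lies above $1/2$, so it has mass $O(k/N)$ by Lemma~\ref{lem:res}.

For all three families $N_s\lesssim k+L/\sqrt s+1/s$. By Lemmas~\ref{lem:spec} and~\ref{lem:res} and (\ref{eq:band}), the interval $(s,2s]$ satisfies
$$
\|\Pi\psi_t^J\|^2\lesssim\frac1N\Bigl(\frac1L+\sqrt s\Bigr)\Bigl(k+\frac L{\sqrt s}+\frac1s\Bigr)\lesssim\frac1N\Bigl(k\sqrt s+L+\frac1{Ls}\Bigr).
$$
We used $k\le L^2$ and $1/\sqrt s\le L+1/(Ls)$. There are $O(\log N)$ such intervals. The sum of their norms $\|\Pi\psi_t^J\|$ is
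$$
O\bigl(\sqrt{k/N}+\sqrt{L/N}\log N+1/\sqrt n\bigr).
$$
The term $1/n\lesssim1/(L\Lambda^2)$ is absorbed by the first term of the claimed bound.

For the interval $(0,s_0]$, Lemma~\ref{lem:spec} gives
$$
E(w)\lesssim\int\min\{1,(t+n)^2\lambda\}\,d\mu\lesssim h\bigl((t+n)^{-2}\bigr)\lesssim\min\Bigl\{1,\frac{(t+n)^2}{N\Lambda}\Bigr\}.
$$
The last step follows from (\ref{eq:h}) and Lemma~\ref{lem:bounds}(c) when $\Lambda$ exceeds a suitable constant. Otherwise it follows from $h\le1$. Applying (\ref{eq:band}) and the triangle inequality completes the proof.
\qed

\begin{Theorem}[Worst probability]\label{thm:worst}
Every placement satisfies
$$
P(M)\gtrsim\frac1{k(\ell+1)}+\frac kN .
$$
For every $k$ some placement attains this bound up to a factor $O(\log^2N)$. Moreover, for fixed $\varepsilon>0$,
$$
\min_{|M|=k}P(M)=\begin{cases}\Theta\bigl(1/(k\log N)\bigr),&k\le N^{1/2-\varepsilon},\\ \Theta(k/N),&k\ge\sqrt N\log^2N.\end{cases}
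$$
\end{Theorem}

\noindent\textbf{Proof.}
The lower bound follows from $p_0=k/N$, Lemma~\ref{lem:hybrid} and $T^2\lesssim N(\ell+1)$.

For $k<12$ the upper bound follows from Theorem~\ref{thm:best}. For $12\le k<n$, Lemma~\ref{lem:alltimes} shows that the perimeter has $P\lesssim1/(k\Lambda)+k\log^2N/N$. If $k\le N^{1/2-\varepsilon}$, then $\Lambda=\Theta(\log N)$ and the first term dominates. For $k\ge n$ the stripe has $P\lesssim k/N+\log^2N/n$.
\qed

The same lemmas determine the probability for the grouped placement of \cite{NR15a}.

\begin{Corollary}\label{cor:block}
A fully marked $\sqrt k\times\sqrt k$ square has
$$
P=\Theta\Bigl(\frac1{\sqrt k\,(\ell+1)}+\frac kN\Bigr).
$$
\end{Corollary}

\noindent\textbf{Proof.}
The case $k\ge N/16$ is trivial, and $k=1$ follows from Theorems~\ref{thm:best} and~\ref{thm:worst}. Otherwise the lower bound follows from $p_0=k/N$ and Lemma~\ref{lem:hybrid} with $e(M)=4\sqrt k$. The upper bound follows from Lemma~\ref{lem:alltimes}. Its last term is $O(k/N)$ if $L\ge\log^2N$, and $O(1/(L\Lambda))$ otherwise.
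\qed

So large blocks and perimeters fall polynomially short of the probability $\Omega(1/\log N)$ that is taken as typical in \cite{NR15a}.


\subsection{Total running time.}

In this subsection we combine the number of steps with the probability.

\begin{Theorem}[Running time]\label{thm:time}
Every placement satisfies
$$
\sqrt{N/k}\,(\ell+1)\ \lesssim\ T/\sqrt P\ \lesssim\ \sqrt{kN}\,(\ell+1).
$$
The lower bound is attained by typical placements for $k=o(N)$. The upper bound is attained by the perimeter for $12\le k\le N^{1/2-\varepsilon}$. Hence the largest ratio between the running times of two placements is always $O(k)$, and it is $\Theta(k)$ for $k\le N^{1/2-\varepsilon}$.
\end{Theorem}

\noindent\textbf{Proof.}
Lemma~\ref{lem:hybrid} gives $T\sqrt P\ge\frac12\sqrt{N/k}$. Therefore
$$
\frac{\sqrt{N/k}}{2P}\le\frac T{\sqrt P}\le2T^2\sqrt{k/N}.
$$
Theorem~\ref{thm:best} gives $P\lesssim1/(\ell+1)$, and Theorem~\ref{thm:steps} gives $T^2\lesssim N(\ell+1)$. This proves both bounds. The same two theorems give the running time of typical placements. For the perimeter, substitute $P\lesssim1/(k\log N)$ into the left inequality. For $k<12$ the claim about the ratio is trivial.
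\qed

One may instead choose the stopping time freely, and charge $\Theta(n)$ local steps per round for preparing $\ket{\psi_0}$ and reflecting about it. The worst case does not change.

\begin{Corollary}
For $12\le k\le N^{1/2-\varepsilon}$,
$$
\max_{|M|=k}\ \min_{t\ge0}\ \frac{t+n}{\sqrt{p_t}}=\Theta(\sqrt{kN}\log N).
$$
\end{Corollary}

\noindent\textbf{Proof.}
By Lemma~\ref{lem:hybrid} and Theorem~\ref{thm:steps}, every placement has a time $t\lesssim\sqrt{N\log N}$ with $p_t\gtrsim1/(k\log N)$. For the perimeter, Lemma~\ref{lem:alltimes} gives, for all $t$,
$$
\frac{p_t}{(t+n)^2}\lesssim\frac1{kN\log^2N}+\frac{k\log^2N}{N^2}\lesssim\frac1{kN\log^2N}.
$$
\qed

For known $k$, another local algorithm searches every placement in $O(\sqrt{N\log(N/k)})$ steps \cite{Li26}. The additional factor $\sqrt{k\log N}$ is therefore a cost of the AKR algorithm and not of the problem.


\subsection{Grids of higher dimension.}

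In this subsection the grid has fixed dimension $d\ge3$ and $N=n^d$ locations. The coin at an unmarked location is Grover's diffusion on $2d$ directions.

\begin{Theorem}\label{thm:dim}
Every placement satisfies $\frac12\sqrt{N/k}\le T(M)\lesssim k^{1/d}\sqrt{N/k}$. If $k/N$ is below a suitable constant, then a cubic sublattice attains the lower bound and a full cube attains the upper bound, up to constant factors.
\end{Theorem}

\noindent\textbf{Proof.}
The formula for $o_t$, the first claim of Lemma~\ref{lem:hybrid}, the two identities of Lemma~\ref{lem:res} and Lemma~\ref{lem:sign} hold with the same proofs, with $Ag$ now having amplitude $g(u)/\sqrt{2d}$. We have $\lambda(\xi)=\Theta(|\xi|^2)$. So the left side of (\ref{eq:fourier}) is $O(a^{d-2})$, and it is $\Theta(a^{d-2})$ when $2\pi/n\le a\le\pi$ and $s\le a^2$.

The lower bound follows from Lemma~\ref{lem:hybrid} and $p_t\le1$. The proof of Lemma~\ref{lem:bounds}(a) with $a=k^{-1/d}$ gives $R_0\lesssim k^{2/d-1}$. As in (\ref{eq:ground}), either $\lambda_1\gtrsim N^{-2/d}$, or $c_1^2\ge1/2$ and $\lambda_1\ge1/(2NR_0)$. In both cases $\lambda_1\gtrsim k^{1-2/d}/N$, and Lemma~\ref{lem:sign} gives the upper bound.

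For a sublattice the state stays periodic, as observed in \cite{NR15a}. So the overlap equals that for one marked location on a grid with $N/k$ locations, and $T\lesssim\sqrt{N/k}$.

For a cube of side $L=k^{1/d}$, every $m$ has $|\hat m(\xi)|^2\ge1/2$ for $|\xi|\le a=1/(\sqrt d\,L)$. Hence $R_s\gtrsim L^{2-d}$ for $s\le a^2$, provided $k/N$ is small. Let $t_0=cL\sqrt{N/k}$ for a small constant $c$. If $k/N$ is small enough, then $t_0^{-2}\le a^2$. For $t\le t_0$ we get
$$
1-o_t\lesssim\int\min\{1,t_0^2\lambda\}\,d\mu\lesssim h(t_0^{-2})\lesssim\frac{t_0^2}{NL^{2-d}}=c^2 .
$$
So $T>t_0$ when $c$ is small enough.
\qed


\section{Conclusions and discussion}

We have determined how much the placement of $k$ marked locations can affect the AKR algorithm. First, it changes the number of steps by a factor of at most $O(\sqrt k)$, as Nahimovs and Rivosh conjectured. For $k=o(N)$ the largest factor is $(1+o(1))\sqrt k$. In dimension $d\ge3$ the factor is at most $O(k^{1/d})$, and this order is attained.

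Second, for $k\le N^{1/2-\varepsilon}$ the placement can change the probability by a factor $\Theta(k)$, and the total running time by a factor $\Theta(k)$ as well. Almost all placements are best possible. The perimeter of a square is worst possible up to a constant factor, and on it the running time grows with the number of marked locations.

Two questions remain. For $N^{1/2-\varepsilon}<k<\sqrt N\log^2N$ we know the smallest probability only up to a factor $O(\log^2N)$. In dimensions $d\ge3$ we have determined the range of the number of steps, but not the range of the probability.


\end{document}
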